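\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{dfn}{Definition}
\newcommand{\ol}{\overline}

\begin{document}

\title{A short proof for decomposing $C_4$-free graphs\\ under degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ma and Yang states that, for $s,t\geq 2$, the vertices of a $C_4$-free graph with minimum degree at least $s+t-1$ can be split into two parts inducing subgraphs of minimum degree at least $s$ and $t$. More generally, $s$ and $t$ may vary from vertex to vertex. The original proof examines pairs of configurations drawn from two lists of five. We give a short, self-contained proof of the general statement, which uses one exchange operation and one symmetric configuration on six vertices.
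\end{abstract}

\section{Introduction}

We work with finite, simple, non-empty graphs $G=(V,E)$. For $x\in V$ and $S\subseteq V$, we write $d_G(x)$ for the degree of $x$ and $d_S(x)$ for the number of its neighbors in $S$. Given integer-valued functions $a,b$ on $V$, a partition $(A,B)$ of $V$ into two non-empty sets is {\it feasible} if $d_A(x)\geq a(x)$ for all $x\in A$ and $d_B(x)\geq b(x)$ for all $x\in B$.

Decompositions with bounded maximum degree in each part go back to Lov\'asz \cite{Lov}. For minimum degree, Thomassen \cite{Tho} showed that a large enough minimum degree forces a feasible partition for any two given constants. The exact bound, which he conjectured, was obtained by Stiebitz.

\begin{thm}[Stiebitz \cite{Sti}]
Let $a,b$ be non-negative integer functions on the vertices of a graph $G$. If $d_G(x)\geq a(x)+b(x)+1$ for all $x$, then $G$ has a feasible partition.
\end{thm}

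Less is needed when short cycles are excluded. For constants $a=s$ and $b=t$, minimum degree $s+t$ suffices in triangle-free graphs if $s,t\geq 1$ (Kaneko \cite{Kan}), and $s+t-1$ suffices in graphs of girth at least five if $s,t\geq 2$ (Diwan \cite{Diw}). Ma and Yang showed that Diwan's bound survives in the presence of triangles.

\begin{thm}[Ma and Yang \cite{MY}]\label{main}
Let $G$ be a graph with no cycle of length four, and let $a,b:V\to\{2,3,\dots\}$. If
$$d_G(x)\geq a(x)+b(x)-1$$
for all $x\in V$, then $G$ has a feasible partition.
\end{thm}

As noted in \cite{MY}, neither the degree bound nor the condition $a,b\geq 2$ can be weakened: take a triangle with $a=b=2$, or with $a=1$ and $b=2$. Zeng and Zu \cite{ZZ} extended Theorem \ref{main} to multigraphs in which no $4$-cycle shares an edge with a triangle or another $4$-cycle, again through a long case analysis. Further results of this type can be found in \cite{FM,HMYZ,WLWS}.

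The purpose of this paper is to give a short proof of Theorem \ref{main}. The framework, a partition into two degenerate sets that maximizes a certain weight, is due to Stiebitz \cite{Sti} and was adapted to large girth by Diwan \cite{Diw}. Our Claim \ref{start} follows \cite{MY}. Claims \ref{flip} and \ref{cover} recast the exchange and special path arguments of \cite{MY} (Claims 4, 6 and 10 in the arXiv version) and their variants in \cite{ZZ}.

The simplification comes from studying the set obtained by adding one vertex to a side of an extremal partition, together with certain vertices of this set which we call pivots. Paths of pivots are easily seen to have at most four vertices. A greedy ordering produces one with exactly four, and this path extends to a triangle with three pendant edges. That graph also appears within the last case of \cite{MY}. Here it is the only configuration to be excluded, and its symmetry does this in a few lines.

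Section 2 fixes the terminology and recalls two simple facts. Theorem \ref{main} is proved in Section 3.

\section{Notations and propositions}

We write $x\sim y$ when $x$ and $y$ are adjacent, and $N(x)$ for the neighborhood of $x$. For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$ and let $\ol S=V\setminus S$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

Let $f$ be an integer function on $V$. A vertex $x\in S$ is {\it $f$-deficient in $S$} if $d_S(x)<f(x)$, and {\it $f$-tight in $S$} if $d_S(x)=f(x)$. A set is {\it $f$-good} if it is non-empty and has no $f$-deficient vertex. It is {\it $(f-1)$-degenerate} if it has no $f$-good subset. Deleting deficient vertices one at a time gives the first fact.

\begin{prop}\label{order}
An $(f-1)$-degenerate set can be ordered so that each of its vertices $v$ has fewer than $f(v)$ later neighbors.
\end{prop}

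\begin{prop}[\cite{Sti}]\label{pair}
Suppose that $d_G(x)\geq a(x)+b(x)-1$ for all $x\in V$. If some $a$-good set is disjoint from some $b$-good set $B$, then $G$ has a feasible partition.
\end{prop}

\begin{proof}
Take a maximal $a$-good set $A$ disjoint from $B$. Each $x\notin A\cup B$ has $d_A(x)<a(x)$, and so $d_{\ol A}(x)\geq b(x)$. Hence $(A,\ol A)$ is feasible.
\end{proof}

\section{The proof of Theorem \ref{main}}

Suppose that $G,a,b$ form a counterexample. Increasing $a$ creates no feasible partition, so we may assume that
\begin{equation}\label{deg}
d_G(x)=a(x)+b(x)-1\quad\text{for all }x\in V.
\end{equation}
By Proposition \ref{pair},
\begin{equation}\label{meet}
\text{every $a$-good set meets every $b$-good set.}
\end{equation}
These assumptions are symmetric in $a$ and $b$, so each claim below also holds with $a$ and $b$ interchanged.

\begin{dfn}
A pair $(A,B)$ with $B=\ol A$ is an {\it $(a,b)$-partition} if $A$ is $(a-1)$-degenerate and $B$ is $(b-1)$-degenerate. Both parts are then non-empty, since $V$ is both $a$-good and $b$-good.
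\end{dfn}

\begin{claim}\label{start}
If $S$ is $a$-good and $x$ is $a$-tight in $S$, then $\ol S+x$ is $(b-1)$-degenerate. Moreover, an $(a,b)$-partition exists.
\end{claim}

\begin{proof}
A $b$-good subset of $\ol S+x$ would contain $x$ by \eqref{meet}, but $d_{\ol S}(x)=b(x)-1$ by \eqref{deg}. Now let $S$ be a minimal $a$-good set. It has an $a$-tight vertex $x$, as otherwise any vertex could be deleted from it. Then $(S-x,\ol S+x)$ is an $(a,b)$-partition.
\end{proof}

For $A\subseteq V$ and $B=\ol A$, define the {\it weight}
$$w(A,B)=e(A)+e(B)+\sum_{x\in A}b(x)+\sum_{x\in B}a(x).$$
By \eqref{deg}, moving a vertex $x$ from $A$ to $B$ changes the weight by
\begin{equation}\label{move}
d_B(x)-d_A(x)+a(x)-b(x)=2\big(a(x)-d_A(x)\big)-1.
\end{equation}

\begin{dfn}
Let $\mathcal P$ be the family of $(a,b)$-partitions of maximum weight. If $(A,B)\in\mathcal P$ and $x$ is $b$-deficient in $B$, we call $x$ an {\it $a$-pivot of the set $A+x$}. Likewise, if $u$ is $a$-deficient in $A$, we call $u$ a {\it $b$-pivot of the set $B+u$}. An {\it $a$-path of $S$} is a path in $G$ all of whose vertices are $a$-pivots of $S$, and $b$-paths are defined in the same way.
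\end{dfn}

Both parts of a member of $\mathcal P$ have deficient vertices, so pivots of both kinds exist.

\begin{claim}\label{flip}
Let $x$ be an $a$-pivot of $S$.
\begin{itemize}
\item[(i)] The set $S$ is $a$-good, and $x$ is $a$-tight in $S$.
\item[(ii)] If $x'\sim x$ is $a$-tight in $S$, then $x'$ is an $a$-pivot of $S$, and both $x$ and $x'$ are $b$-pivots of $\ol S+x+x'$.
\end{itemize}
\end{claim}

\begin{proof}
Let $(A,B)=(S-x,\ol S+x)$, which belongs to $\mathcal P$.

(i) Let $u$ be any $a$-deficient vertex of $A$. Moving $u$ to $B$ increases the weight by \eqref{move}, so $B+u$ has a $b$-good subset $B'$, and necessarily $u\in B'$. Similarly, $A+x$ has an $a$-good subset $A'$ with $x\in A'$. By \eqref{meet}, $u\in A'$ or $x\in B'$.

If $u\in A'$, then $u\sim x$ and $d_A(u)=a(u)-1$, so $d_B(u)=b(u)$. Hence $B'$ contains all neighbors of $u$ in $B$, and in particular $x\in B'$. Symmetrically, if $x\in B'$, then $d_A(x)=a(x)$ and $u\in A'$. So in either case $x$ is $a$-tight in $S$ and $d_S(u)\geq d_{A'}(u)\geq a(u)$. As $u$ was arbitrary, $S$ is $a$-good.

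(ii) Every $a$-good subset of $S$ contains $x$, and hence also $x'$, because $x$ is $a$-tight. So $S-x'$ is $(a-1)$-degenerate, and $(S-x',\ol S+x')$ is an $(a,b)$-partition by Claim \ref{start}. By \eqref{move}, its weight is $w(S,\ol S)-1=w(A,B)$. Since $d_{\ol S}(x')=b(x')-1$, the vertex $x'$ is an $a$-pivot of $S$.

Finally, $x'$ is $a$-deficient in $A$, so it is a $b$-pivot of $B+x'=\ol S+x+x'$. The same holds for $x$, on interchanging $x$ and $x'$.
\end{proof}

We refer to the passage from $S$ to $\ol S+x+x'$ in (ii) as {\it flipping the edge $xx'$}.

\begin{claim}\label{cover}
Suppose that $S$ has an $a$-pivot. Then $\ol S$ has a $b$-deficient vertex. Every such vertex $y$ is adjacent to at least one of any two adjacent $a$-pivots of $S$, and to all inner vertices of every $a$-path of $S$. Consequently, no three $a$-pivots of $S$ form a triangle, and no $a$-path has five vertices.
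\end{claim}

\begin{proof}
An $a$-pivot $x$ has $b(x)-1\geq1$ neighbors in $\ol S$. So $\ol S$ is non-empty, and it is $(b-1)$-degenerate by \eqref{meet}. Thus $y$ exists. If $x\sim x'$ are $a$-pivots of $S$, then $\ol S+x+x'$ is $b$-good by Claim \ref{flip}, so $y\sim x$ or $y\sim x'$. If $xx'x''$ is an $a$-path of $S$, then $y$ cannot be adjacent to both $x$ and $x''$, as this gives a $C_4$. Hence $y\sim x'$.

It follows that $y$ would be adjacent to all vertices of a triangle of $a$-pivots, and to the second and fourth vertices of an $a$-path on five vertices. Either way there would be a $C_4$.
\end{proof}

\begin{claim}\label{four}
Some set has an $a$-path on four vertices.
\end{claim}

\begin{proof}
Fix a set $S$ with an $a$-pivot. In this proof, ``tight'' and ``pivot'' refer to $a$ and $S$ unless we say otherwise. Choose a pivot $x$ with as many tight neighbors as possible. Since $G$ has no $C_4$, every vertex other than $x$ has at most one neighbor in $N(x)$.

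Some vertex of $S-x$ is not adjacent to $x$. Otherwise each $v\in S-x$ has $d_S(v)\leq2\leq a(v)$, so it is a pivot with $d_S(v)=2$. Then $v$ lies in a triangle of pivots, contrary to Claim \ref{cover}.

Order $S$ by putting $x$ first and applying Proposition \ref{order} to $S-x$. If $v\neq x$ has $k$ earlier neighbors, then
\begin{equation}\label{early}
a(v)\leq d_S(v)\leq a(v)+k-1.
\end{equation}
So $k\geq1$, and $v$ is tight if $k=1$. Let $z$ be the first vertex after $x$ that is not adjacent to $x$. Its earlier neighbors lie in $N(x)$, so it has exactly one, say $v$. Thus $z$ is tight.

Suppose that $v$ is tight. Then $v$ is a pivot with two tight neighbors, $x$ and $z$. By the choice of $x$, it too has a second tight neighbor $u\neq v$, and $uxvz$ is the required path.

Suppose now that $v$ is not tight. By \eqref{early}, it has exactly two earlier neighbors, namely $x$ and some $u\in N(x)$, and $d_S(v)=a(v)+1$. The only neighbor of $u$ in $N(x)$ is $v$, so its only earlier neighbor is $x$. Hence $u$ is tight, and so a pivot. We now have a triangle $xuv$ in which $x,u$ are pivots and $d_S(v)=a(v)+1$, and a tight neighbor $z$ of $v$ that is adjacent to neither $x$ nor $u$. Only this description is used from here on, and it is symmetric in $x$ and $u$.

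Let $y$ be $b$-deficient in $\ol S$. By Claim \ref{cover} and this symmetry, we may assume that $y\sim x$. Then $y$ is adjacent to none of $u,v,z$, since otherwise $yxvu$, $yxuv$ or $yxvz$ is a $C_4$. Flip $xu$ to obtain the $b$-good set $\ol S+x+u$. In it $y$ has gained only one neighbor, so $y$ is $b$-tight. We can therefore flip $xy$, which shows that $x$ and $y$ are $a$-pivots of $S-u+y$. Both $v$ and $z$ are $a$-tight in this set, so $yxvz$ is an $a$-path of it by Claim \ref{flip}.
\end{proof}

We can now finish the proof. Let $p_1t_1t_2p_2$ be an $a$-path of a set $S$. By Claim \ref{cover}, every $b$-deficient vertex of $\ol S$ is adjacent to both $t_1$ and $t_2$. As $G$ has no $C_4$, there is exactly one such vertex $t_3$, and $t_3\not\sim p_1$. Flipping $p_1t_1$ gives a $b$-good set, so $d_{\ol S}(t_3)=b(t_3)-1\geq1$. Hence $\ol S-t_3$ is non-empty and has a $b$-deficient vertex $p_3$. Since $p_3$ is not $b$-deficient in $\ol S$, we have $p_3\sim t_3$ and $d_{\ol S}(p_3)=b(p_3)$.

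These six vertices span the triangle $t_1t_2t_3$ and the three edges $p_it_i$ (see Figure \ref{net}). They span no other edge, as any other edge would create a $C_4$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7,dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=below:$p_1$] (p1) at (-3,0) {};
\node[dot,label=below:$t_1$] (t1) at (-1,0) {};
\node[dot,label=below:$t_2$] (t2) at (1,0) {};
\node[dot,label=below:$p_2$] (p2) at (3,0) {};
\node[dot,label=right:$t_3$] (t3) at (0,1.4) {};
\node[dot,label=right:$p_3$] (p3) at (0,2.7) {};
\draw[thick] (p1)--(t1)--(t2)--(p2) (t1)--(t3)--(t2) (t3)--(p3);
\end{tikzpicture}
\caption{The final configuration}\label{net}
\end{figure}

For distinct $i,j\in\{1,2,3\}$, let $P_{ij}$ denote the path $p_it_it_jp_j$ as well as its vertex set. Put $X=S\setminus P_{12}$ and $Y=\ol S\setminus\{t_3,p_3\}$. Then for $i=1,2,3$,
\begin{equation}\label{table}
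\begin{aligned}
d_X(p_i)&=a(p_i)-1, &\qquad d_X(t_i)&=a(t_i)-2,\\
d_Y(p_i)&=b(p_i)-1, & d_Y(t_i)&=b(t_i)-2.
\end{aligned}
\end{equation}
Indeed, the first row holds for $i=1,2$ because pivots are tight, and we have just obtained the second row for $i=3$. For each $i$, either row implies the other by \eqref{deg}.

By \eqref{table}, the vertices of $P_{ij}$ are $a$-tight in $X\cup P_{ij}$ and $b$-tight in $Y\cup P_{ij}$. Let $\{i,j,k\}=\{1,2,3\}$. If $P_{ij}$ is an $a$-path of $X\cup P_{ij}$, then flipping $p_it_i$ shows that $P_{ik}$ is a $b$-path of $Y\cup P_{ik}$. The same holds with $X,a$ and $Y,b$ interchanged. Starting from $S$, we obtain in turn
$$X\cup P_{12},\quad Y\cup P_{13},\quad X\cup P_{23},\quad Y\cup P_{12},\quad X\cup P_{13},\quad Y\cup P_{23}.$$
So each $P_{ij}$ is an $a$-path of $X\cup P_{ij}$ and a $b$-path of $Y\cup P_{ij}$.

The set $X$ is non-empty by \eqref{table}, and it is $(a-1)$-degenerate since $X\subseteq S-p_1$. Let $z$ be $a$-deficient in $X$. Each $X\cup P_{ij}$ is $a$-good, so $z$ has a neighbor on each $P_{ij}$. Since $t_k$ is joined to every vertex of $P_{ij}$ by a path of length two in Figure \ref{net}, an edge $zt_k$ would create a $C_4$. Thus $z$ is adjacent to none of $t_1,t_2,t_3$. If $z\not\sim p_j$ for some $j$, take $i\neq j$. Then $p_i$ is the only neighbor of $z$ on $P_{ij}$, so $z$ is $a$-tight in $X\cup P_{ij}$. By Claim \ref{flip}, $zp_it_it_jp_j$ is then an $a$-path on five vertices, contrary to Claim \ref{cover}.

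Hence $z\in X$ is adjacent to $p_1$, $p_2$ and $p_3$. The set $Y\subseteq\ol S$ is non-empty and $(b-1)$-degenerate, so the same argument gives a vertex $z'\in Y$ adjacent to all three. Now $zp_1z'p_2$ is a cycle of length four, a contradiction. Theorem \ref{main} follows. \qed

\end{document}
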